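\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\FA}{\mathfrak{A}}
\newcommand{\FB}{\mathfrak{B}}
\newcommand{\FL}{\mathfrak{L}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\FP}{\mathfrak{P}}
\newcommand{\FT}{\mathfrak{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

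\title{Sheaves on Du Val surfaces and S-duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a blow-up formula for moduli of sheaves of arbitrary rank on a
projective surface $S$ with Du Val singularities. It expresses their
Hodge--Deligne polynomials through those of the moduli spaces on the
minimal resolution $X$, with universal coefficients which are either zero
or signed monomials. It follows that the Vafa--Witten series of $S$ is a
finite combination of the series of $X$ with theta functions as
coefficients. When $X$ is a K3 surface we obtain a closed formula, which
shows that for coprime rank and degree the series is modular of weight
$-e(S)/2$, as S-duality predicts. On singular projective surfaces this
prediction had been established in rank one, by Toda,
Gyenge--N\'emethi--Szendr\H{o}i and Nakajima.
\end{abstract}

\maketitle

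\section{Introduction}

The S-duality conjecture of Vafa and Witten \cite{VW} predicts that the
Euler characteristics of moduli spaces of stable sheaves of a fixed rank
and first Chern class on a smooth projective surface $X$ are the
coefficients of a modular form of weight $-e(X)/2$, where $e$ denotes the
topological Euler characteristic. Toda \cite{To} proposed that modularity
should persist for singular surfaces, and proved it for Hilbert schemes of
points on surfaces with singularities of type $A$. Gyenge, N\'emethi and
Szendr\H{o}i \cite{GNS} treated type $D$ and conjectured a formula for all
Du Val singularities, which was proved by Nakajima \cite{Na3}. These are
the rank one cases of the problem. In higher rank, Bertsch, Gyenge and
Szendr\H{o}i \cite{BGS} extended Nakajima's computation to Euler
characteristics of affine quiver varieties, and Gammelgaard \cite{Ga}
raised the question for framed sheaves on a compactified Kleinian
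singularity. The geometry of moduli of sheaves on singular symplectic
surfaces is studied in the recent preprint \cite{PS}. As far as we know,
the modularity problem for stable sheaves of rank greater than one has
remained open, even on a K3 surface with one node.

Let $S$ be a complex projective surface with Du Val singularities and
$f:X\to S$ its minimal resolution. The exceptional curves span a root
system. The lifts $c_\mu$ to $X$ of a Weil divisor class $c$ on $S$ are
indexed by the weights $\mu$ in a coset $P_c$ of the root lattice $Q$.
Write $M_S(r,c,n)$ for the moduli space of stable sheaves of rank $r$,
first Chern class $c$ and holomorphic Euler characteristic $n$. Write $E$
for the Hodge--Deligne polynomial and put $t=E(\mathbb{A}^1)$. Our main
result, Theorem~\ref{main}, is the formula
$$
E(M_S(r,c,n))=\sum_{\mu\in P_c}\eps(\mu)\,t^{\kappa(\mu)}\,
E(M_X(r,c_\mu,n)),
$$
where
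$$
\eps(\mu)=\prod_{\alpha>0}
\frac{\sin(\pi(\mu+\rho,\alpha)/k_\alpha)}{\sin(\pi(\rho,\alpha)/k_\alpha)}
\in\{0,\pm1\},\qquad
\kappa(\mu)=\sum_{\alpha>0}\frac1{k_\alpha}\binom{(\mu,\alpha)}{2},
$$
and $k_\alpha-1$ is the Coxeter number of the component containing the
root $\alpha$. In this form it holds when rank and degree are coprime, and
also for sheaves of dimension one with coprime degree and Euler
characteristic $n>0$. For stacks of slope semistable sheaves of positive
rank it holds with no coprimality assumption. The moduli spaces are not
assumed to be smooth.

For the generating series of Euler characteristics the formula becomes
$$
Z_S(r,c;\tau)=\sum_{\gamma\in P_c/rQ}\Theta_\gamma(\tau/r)\,
Z_X(r,c_\gamma;\tau),
$$
with explicit theta series $\Theta_\gamma$ of weight $(e(X)-e(S))/2$. So in
every rank modularity for $X$ implies modularity for $S$, with the expected
weight. We prove nothing new about modularity on smooth surfaces, and for a
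general $S$ the result is this reduction. If $X$ is a K3 surface the
conclusion is unconditional:
$$
Z_S(r,c;\tau)=\frac1r\sum_{j=0}^{r-1}e^{-\pi ijc^2/r}\,
\frac{\Theta_{P_c}}{\eta^{24}}\left(\frac{\tau+j}{r}\right).
$$

In section~2 we recall Lagrangian quiver varieties of finite type and derive
an identity for their Poincar\'e polynomials from the Demazure character
formula. In section~3 we show that these varieties are the fibres of the
functor $f_*$ on sheaves generated by their relative sections. Such sheaves
are perverse coherent sheaves in the sense of Bridgeland and Van den Bergh
\cite{Br1,VdB}; see \cite{Yo3} for their moduli. The idea of cancelling
these fibres by a linear functional is taken from \cite{Na3}, where it is
applied to Euler characteristics in rank one. In section~4 we compare
generated sheaves with torsion-free ones and prove the main formula. The
comparison is a Hall algebra argument. Wall-crossing through perverse
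sheaves was used before for the blow-up of a smooth point in \cite{NY} and
for flops in \cite{To}. Section~5 contains the applications to modularity.

\section{Quiver varieties and Demazure characters}

\subsection*{Weights}

Fix a finite disjoint union of Dynkin diagrams of type $ADE$ with vertex set
$I$. Let $Q\subset P$ be the root and weight lattices, $\alpha_i$ the simple
roots, $Q_+=\sum\Z_{\ge0}\alpha_i$, $W$ the Weyl group and $\rho$ the
half-sum of positive roots. The form is normalized by $(\alpha,\alpha)=2$.
Let $k_\alpha$, $\eps$ and $\kappa$ be as in the introduction, where
$\binom a2=a(a-1)/2$ for every integer $a$. Define a character of $P$ of
finite order by
$$
\zeta(\mu)=\exp\Big(\pi i\sum_{\alpha>0}(\mu,\alpha)/k_\alpha\Big).
$$

For a connected diagram we write $h$ for the Coxeter number, $k=h+1$, and
$\theta$ for the highest root. Then
$\sum_{\alpha>0}(\mu,\alpha)\alpha=h\mu$. Hence $hP\subset Q$ and
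\begin{equation}\label{kappa}
2k\,\kappa(\mu)=h(\mu,\mu)-2(\mu,\rho),\qquad
\zeta(\mu)=e^{2\pi i(\mu,\rho)/k}.
\end{equation}
Every coset of $Q$ in $P$ contains a unique dominant weight $\omega$ with
$(\omega,\theta)\le1$. We call it the minimal weight of the coset. Since
$(\omega,\alpha)\in\{0,1\}$ for $\alpha>0$, we have $\kappa(\omega)=0$.

\begin{lemma}\label{eps}
$(i)$ For a connected diagram, $\eps(\mu)$ changes sign when $\mu+\rho$ is
moved by a reflection in $W\ltimes kQ$, and $\eps(\omega)=1$ for every
minimal weight $\omega$.

\noindent$(ii)$ For any diagram, $\eps$ takes values in $\{0,\pm1\}$, and
every $W$-invariant function $a$ on $P$ with finite support satisfies
$$
\sum_\mu a(\mu)\eps(\mu)=\sum_\mu a(\mu)\zeta(\mu).
$$
\end{lemma}

\begin{proof}
Both $\eps$ and $\zeta$ are products over the components, so we may assume
that the diagram is connected. The Weyl denominator formula gives
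$$
\eps(\mu)=\frac{\sum_{u\in W}\det(u)\,\zeta(u\mu)\,\zeta(u\rho)}
{\sum_{u\in W}\det(u)\,\zeta(u\rho)}.
$$
This proves the sign rule and the last identity. In particular $\eps(\mu)=0$
if $\mu+\rho$ lies on a wall of $W\ltimes kQ$. As $(\rho,\theta)=h-1$, the
weights in the open fundamental alcove of this group are the $\omega+\rho$
with $\omega$ minimal. So if $\mu+\rho$ is not on a wall, then
$\eps(\mu)=\pm\eps(\omega)$, where $\omega$ is the minimal weight of
$\mu+Q$. Apply this to $\mu=k\omega\in\omega+Q$. The product of sines shows
that $|\eps(k\omega)|=1$ and $\eps(\omega)>0$. Hence $\eps(\omega)=1$.
\end{proof}

\subsection*{Lagrangian quiver varieties}

Let $\Pi$ be the preprojective algebra of the diagram. It is
finite-dimensional and self-injective. For a dominant weight $\lambda$ let
$\Pi_\lambda$ be the projective module whose top contains the simple module
at the vertex $i$ with multiplicity $(\lambda,\alpha_i)$. For
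$\mu=\lambda-\sum v_i\alpha_i$ let $\FL(\lambda,\mu)$ be the projective
variety of quotient modules of $\Pi_\lambda$ of dimension vector $(v_i)$.
For fixed $\lambda$ it is empty for all but finitely many $\mu$. By
\cite{Lu,Sh} it is isomorphic to Nakajima's Lagrangian quiver variety. Its
odd homology vanishes and its even homology is spanned by algebraic cycles
\cite[Theorem~7.3.5]{Na1}. Therefore its Hodge--Deligne polynomial is
$$
L_{\lambda\mu}(t)=\sum_j\dim H_{2j}(\FL(\lambda,\mu))\,t^j.
$$

Assume that the diagram is connected. Let $\fg$ be the simple Lie algebra
and $\widehat\fg$ its untwisted affinization. We use the standard weights
$\Lambda_0$ and $\delta$, which are isotropic, orthogonal to $P$, and
satisfy $(\Lambda_0,\delta)=1$. For $\mu\in P$ and $j\in\Z$ put
$$
\nu(\mu,j)=\Lambda_0+\mu-\left(\tfrac12(\mu,\mu)+j\right)\delta.
$$

\begin{theorem}[\cite{KN,FL}]\label{dem}
Let $\lambda$ be dominant and let $\omega$ be the minimal weight of
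$\lambda+Q$. Then
\begin{equation}\label{char}
\sum_{\mu,j}\dim H_{2j}(\FL(\lambda,\mu))\,e^{\nu(\mu,j)}
\end{equation}
is the character of a $\fg$-stable Demazure submodule of the irreducible
$\widehat\fg$-module with highest weight $\nu(\omega,0)$.
\end{theorem}

This combines two statements. By Kodera and Naoi \cite[Theorem~1.2]{KN}, the
sum $\bigoplus_\mu H_\bullet(\FL(\lambda,\mu))$ is the graded local Weyl
module $W(\lambda)$ over $\fg[z]$, and $H_{2j}(\FL(\lambda,\mu))$ is its part
of weight $\mu$ and degree $\frac12(\lambda,\lambda)-\frac12(\mu,\mu)-j$. By
Fourier and Littelmann \cite[Theorem~7]{FL}, $W(\lambda)$ is the Demazure
module generated over $\fg[z]$ by the extremal vector of weight
$\nu(\lambda,0)$. Each unit of degree adds $\delta$ to the weight, which
gives (\ref{char}).

Since the module is $\fg$-stable, $L_{\lambda\mu}(t)$ is $W$-invariant as a
function of $\mu$. The same is then true for a disconnected diagram, for
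which $\FL(\lambda,\mu)$ is a product over the components.

\subsection*{The inversion formula}

\begin{proposition}\label{inv}
If $\eps(\mu)\ne0$ then $\kappa(\mu)$ is a nonnegative integer. For every
dominant weight $\lambda$ we have
$$
\sum_{\mu\in\lambda+Q}\eps(\mu)\,t^{\kappa(\mu)}\,L_{\lambda\mu}(t)=1.
$$
\end{proposition}

\begin{proof}
We may assume that the diagram is connected. Let $\omega$ be the minimal
weight of $\lambda+Q$. The weights $\nu(\mu,j)$ with $\mu\in\omega+Q$ and
$j\in\Z$ form one coset of the affine root lattice. On the span of their
exponentials define a linear map $\ell$ by
$$
\ell(e^{\nu(\mu,j)})=\eps(\mu)\,t^{\kappa(\mu)+j}.
$$
Let $\widehat\rho=h\Lambda_0+\rho$. The weight $\nu(\mu,j)+\widehat\rho$ has
level $k$ and finite part $\mu+\rho$. By (\ref{kappa}) its square is
$$
(\mu+\rho,\mu+\rho)-k\big((\mu,\mu)+2j\big)
=(\rho,\rho)-2k\big(\kappa(\mu)+j\big).
$$
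The affine Weyl group preserves squares, and acts on the finite parts of
weights of level $k$ as $W\ltimes kQ$. Hence its $\widehat\rho$-shifted
action preserves $\kappa(\mu)+j$. If $\eps(\mu)\ne0$, this action takes
$\nu(\mu,0)$ to some $\nu(\omega,j)$, so that $\kappa(\mu)=j\in\Z$.
Nonnegativity is clear from the definition.

For $i\in I\cup\{0\}$ the shifted action of the simple reflection $s_i$ is
$\sigma_i(\phi)=e^{-\alpha_i}s_i(\phi)$. By the above and
Lemma~\ref{eps}$(i)$ we have $\ell\circ\sigma_i=-\ell$. Consider the Demazure
operator
$$
D_i(\phi)=\frac{\phi-e^{-\alpha_i}s_i(\phi)}{1-e^{-\alpha_i}}
=\phi+\frac{\phi-s_i(\phi)}{e^{\alpha_i}-1}.
$$
The last summand is fixed by $\sigma_i$, so $\ell$ kills it. Thus
$\ell\circ D_i=\ell$. By Theorem~\ref{dem} and the Demazure character formula
\cite[Theorem~8.2.9]{Ku}, the sum (\ref{char}) is obtained from
$e^{\nu(\omega,0)}$ by a sequence of operators $D_i$. So the value of $\ell$
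on it is $\eps(\omega)t^{\kappa(\omega)}=1$.
\end{proof}

\begin{remark}
Alternating sums of this kind are known as bosonic formulas for
level-restricted paths, see \cite{SS}. At $t=1$ the Proposition and
Lemma~\ref{eps}$(ii)$ give $\sum_\mu\zeta(\mu)L_{\lambda\mu}(1)=1$. This is
the theorem on quantum dimensions of standard modules
\cite[Theorem~2]{Na3}, which is verified there type by type.
\end{remark}

\section{Sheaves on the minimal resolution}

\subsection*{Notation}

Throughout the rest of the paper $S$ is an irreducible complex projective
surface with Du Val singularities and $f:X\to S$ is its minimal resolution.
All sheaves are coherent. Let $C_i$, $i\in I$, be the exceptional curves. We
apply section~2 to their dual graph, so that
$(\alpha_i,\alpha_j)=-C_i\cdot C_j$. Recall that $Rf_*\CO_X=\CO_S$, that
$R^2f_*=0$, and that $K_X=f^*K_S$ is trivial near the exceptional curves.
Hence, if $T$ is supported on these curves and $F$ has rank $r$, Serre
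duality and Riemann--Roch give
\begin{gather}
\Ext^2(F,T)=\Hom(T,F)^*,\qquad \Ext^2(T,F)=\Hom(F,T)^*,\label{serre}\\
\chi(F,T)=\chi(T,F)=r\chi(T)-c_1(F)\cdot c_1(T).\label{rr}
\end{gather}

For $D\in\NS(X)$ define $\wt(D)\in P$ by $(\wt(D),\alpha_i)=D\cdot C_i$. Then
$\wt(C_i)=-\alpha_i$. Let $\NS(S)=\NS(X)/\sum\Z C_i$ be the group of Weil
divisors on $S$ modulo algebraic equivalence. The map $\wt$ is a bijection
from the set of lifts of $c\in\NS(S)$ onto a coset $P_c$ of $Q$. We denote
by $c_\mu$ the lift of weight $\mu\in P_c$.

For a sheaf $G$ on $S$ let $c_1(G)\in\NS(S)$ be the image of $c_1(F)$, where
$F$ is any sheaf on $X$ which agrees with $G$ over the smooth locus. The
\emph{class} of a sheaf on $S$ or on $X$ is the triple $(r,c_1,\chi)$, where
$r$ is its rank.

\subsection*{Generated sheaves}

Call a sheaf $F$ on $X$ \emph{generated} if $f^*f_*F\to F$ is surjective.
Equivalently, $F$ is a quotient of $f^*G$ for some $G$. Locally over $S$ such
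a sheaf is a quotient of $\CO_X^m$, so $R^1f_*F=0$ and $\chi(F)=\chi(f_*F)$.
Let $\CT$ be the category of sheaves $T$ with $f_*T=0$. A nonzero object of
$\CT$ is pure of dimension one, is supported on the exceptional curves, and
has $\chi(T)\le0$.

\begin{lemma}[cf.\ \cite{VdB}]\label{tp}
$(i)$ If $F$ is generated and $T\in\CT$, then $\Hom(F,T)=0$.

\noindent$(ii)$ Every sheaf $B$ on $X$ has a unique generated subsheaf $B'$
with $B/B'\in\CT$. It satisfies $f_*B'=f_*B$.

\noindent$(iii)$ If a sheaf $G$ on $S$ has no nonzero subsheaves of finite
length, then $G\to f_*f^*G$ is an isomorphism.
\end{lemma}

\begin{proof}
$(i)$ We have $\Hom(F,T)\subset\Hom(f^*f_*F,T)=\Hom(f_*F,f_*T)=0$.

$(ii)$ Let $B'$ be the image of $f^*f_*B\to B$. Then $f_*B'=f_*B$ and
$R^1f_*B'=0$, so $f_*(B/B')=0$. Uniqueness follows from $(i)$.

$(iii)$ The kernel is supported at the singular points, so it is zero. To
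prove surjectivity, write locally $G=\CO_S^m/G'$. The kernel of
$\CO_X^m\to f^*G$ is a quotient of $f^*G'$, so its $R^1f_*$ vanishes. Hence
$\CO_S^m\to f_*f^*G$ is surjective.
\end{proof}

\subsection*{Null sheaves}

Call a sheaf $N$ on $X$ \emph{null} if $Rf_*N=0$. Null sheaves form an
abelian subcategory $\CN$ closed under extensions. They are exactly the
iterated extensions of the sheaves $O_i=\CO_{C_i}(-1)$, see
\cite[Lemma~2.1]{KKS}. We need the following form of the McKay
correspondence.

\begin{theorem}[\cite{KV}, see also \cite{Br2}]\label{mckay}
The category $\CN$ is equivalent to the category of finite-dimensional
$\Pi$-modules. The sheaf $O_i$ corresponds to the simple module at the
vertex $i$.
\end{theorem}

Indeed, $\CN$ depends only on the formal neighbourhoods of the singular
points, so one may take $S=\C^2/\Gamma$. The derived equivalence of
\cite{KV} takes the $O_i$ to the nontrivial irreducible representations of
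$\Gamma$ placed at the origin. Their iterated extensions are the equivariant
modules of finite length with no $\Gamma$-invariants, and these are the
modules over $\Pi$.

Let $N_\lambda\in\CN$ correspond to $\Pi_\lambda$. The exact functor from
modules to sheaves is the tensor product with a sheaf which is flat over
$\Pi$. So the tautological family over $\FL(\lambda,\mu)$ gives a flat family
of null quotients of $N_\lambda$.

\subsection*{Fibres of the direct image}

\begin{proposition}\label{fibre}
Let $G$ be a sheaf on $S$ with no nonzero subsheaves of finite length.

\noindent$(i)$ The sheaf $f^*G$ has a largest null subsheaf $N_G$, which
contains the image of every map from a null sheaf to $f^*G$. We have
$N_G\cong N_\lambda$ for a unique dominant weight $\lambda=\lambda(G)$, and
$\lambda\in P_{c_1(G)}$.

\noindent$(ii)$ The map $N\mapsto f^*G/N$ is a bijection from the null
subsheaves of $N_G$ to the isomorphism classes of pairs consisting of a
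generated sheaf $F$ and an isomorphism $G\cong f_*F$. The pairs with
$\wt(c_1(F))=\mu$ correspond to the points of $\FL(\lambda,\mu)$.
\end{proposition}

\begin{proof}
Let $F$ be any sheaf with $f_*F\cong G$. The image $N'$ of a map from a null
sheaf to $F$ is null. Indeed, $R^1f_*N'=0$ because $N'$ is a quotient of a
null sheaf, and $f_*N'=0$ because it is a subsheaf of finite length in $G$.
By Lemma~\ref{tp}$(iii)$ this applies to $F=f^*G$. So a sum of null
subsheaves of $f^*G$ is null, and $N_G$ exists.

Put $F_0=f^*G/N_G$. Then $f_*F_0=G$, and $F_0$ has no nonzero null subsheaves
by the maximality of $N_G$. Let $N$ be null. By the first paragraph
$\Hom(N,F_0)=0$, so $\Ext^2(F_0,N)=0$ by (\ref{serre}). By
Lemma~\ref{tp}$(i)$ we have $\Hom(f^*G,N)=\Hom(F_0,N)=0$. Moreover
$\Ext^1(f^*G,N)=0$: for an extension $0\to N\to B\to f^*G\to0$ we have
$f_*B=G$, and the adjoint map $f^*G\to B$ is a splitting. The long exact
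sequence of $0\to N_G\to f^*G\to F_0\to0$ now gives
$$
\Ext^1(N_G,N)=0,\qquad \Hom(N_G,N)\cong\Ext^1(F_0,N).
$$
Thus $N_G$ is a projective object of $\CN$, and by (\ref{rr})
$$
\dim\Hom(N_G,O_i)=-\chi(F_0,O_i)=c_1(F_0)\cdot C_i.
$$
This proves $(i)$, with $\lambda=\wt(c_1(F_0))$.

If $N\subset f^*G$ is null, then $f^*G/N$ is generated and has direct image
$G$. Conversely, a pair as in $(ii)$ gives a surjection $f^*G\to F$ which
becomes an isomorphism under $f_*$. Since $R^1f_*f^*G=0$, its kernel is null.
The two constructions are mutually inverse. Finally, if $N_G/N$ has dimension
vector $(v_i)$, then $c_1(f^*G/N)=c_1(F_0)+\sum v_iC_i$ has weight
$\lambda-\sum v_i\alpha_i$.
\end{proof}

\section{Comparison of moduli spaces}

\subsection*{Hodge--Deligne polynomials}

The Hodge--Deligne polynomial $E(Y)\in\Z[x,y]$ of a variety is defined by
means of cohomology with compact supports. We have $t=xy$, and
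$E(Y)(1,1)=e(Y)$. This invariant extends, with values in $\Q(x,y)$, to stacks
of finite type with affine stabilizers and to their constructible subsets,
see \cite{Jo} and \cite[\S3]{Br3}. The extension is additive, satisfies
$E([Y/\GL_m])=E(Y)/E(\GL_m)$, and is preserved by representable morphisms
which are equivalences on the groupoids of $\C$-points. We use two further
standard facts.

First, if $\FM$ is a stack of stable sheaves with coarse moduli space $M$,
then $E(M)=(t-1)E(\FM)$. Indeed, $\FM=[Y/\GL_m]$ for a principal
$\PGL_m$-bundle $Y\to M$, and $E$ is multiplicative for principal bundles
with connected structure group.

Second, let $\FA_1$ and $\FA_2$ be bounded constructible sets of sheaves of
fixed classes on $X$. Suppose that $\Ext^2(A_2,A_1)=0$ for all
$A_i\in\FA_i$. Then the stack of exact sequences $0\to A_1\to B\to A_2\to0$
with $A_i\in\FA_i$ has invariant
\begin{equation}\label{hall}
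t^{-\chi(A_2,A_1)}\,E(\FA_1)\,E(\FA_2).
\end{equation}
This holds because it is piecewise a locally trivial fibration over
$\FA_1\times\FA_2$ with fibres $[\Ext^1(A_2,A_1)/\Hom(A_2,A_1)]$, see
\cite[Proposition~6.2]{Br3}.

\subsection*{The blow-up formula}

Fix an ample $\Q$-divisor $H$ on $S$ which has integral degree on every
curve. Semistability on $S$ will mean slope semistability. For torsion-free
sheaves the slope is $c_1\cdot H/r$, and for pure sheaves of dimension one it
is $\chi/(c_1\cdot H)$. Let $\FM_S(r,c,n)$ be the stack of semistable sheaves
of class $(r,c,n)$. It is of finite type \cite[Theorem~3.3.7]{HL}.

For $r>0$ let $\FM_X(r,D,n)$ consist of the torsion-free sheaves of class
$(r,D,n)$ on $X$ which are slope semistable with respect to $f^*H$. Ranks and
degrees of subsheaves are determined over the smooth locus of $S$, so a
torsion-free sheaf $F$ is semistable, or stable, exactly when $f_*F$ is. We
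will see in the proof of Proposition~\ref{wc} that $\FM_X(r,D,n)$ is bounded
and constructible.

Call the class $(r,c,n)$ \emph{coprime} in the following two cases:
\begin{itemize}
\item $r>0$ and $\gcd(r,c\cdot H)=1$;
\item $r=0$, $c\cdot H>0$, $n>0$ and $\gcd(c\cdot H,n)=1$.
\end{itemize}
The condition $n>0$ can always be achieved by twisting with a multiple of
$H$. Semistable sheaves of a coprime class are stable, and we denote their
projective moduli space by $M_S(r,c,n)$. Choose an ample divisor $A$ on $X$
and put $H_s=f^*H+sA$. Let $M_X(r,c_\mu,n)$ be the moduli space of Gieseker
semistable sheaves for the polarization $H_s$, with $s>0$ small and rational.
By Lemma~\ref{ample} below it does not depend on $A$ or $s$.

\begin{theorem}\label{main}
$(i)$ For all $r>0$, $c\in\NS(S)$ and $n\in\Z$ we have
$$
E(\FM_S(r,c,n))=\sum_{\mu\in P_c}\eps(\mu)\,t^{\kappa(\mu)}\,
E(\FM_X(r,c_\mu,n)).
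$$
$(ii)$ For every coprime class $(r,c,n)$ we have
\begin{align*}
E(M_S(r,c,n))&=\sum_{\mu\in P_c}\eps(\mu)\,t^{\kappa(\mu)}\,
E(M_X(r,c_\mu,n)),\\
e(M_S(r,c,n))&=\sum_{\mu\in P_c}\zeta(\mu)\,e(M_X(r,c_\mu,n)).
\end{align*}
Each sum has finitely many nonzero terms.
\end{theorem}

The proof occupies the rest of this section. We fix $r$ and $c$, with $r>0$
or $c\cdot H>0$.

\subsection*{Moduli of generated sheaves}

Let $\FP(\mu,n)$ consist of the generated sheaves $F$ of class $(r,c_\mu,n)$
such that $f_*F$ is semistable. In a flat family of sheaves on $X$ the
vanishing of $R^1f_*$ is an open condition. Where it holds, the direct image
is flat and commutes with base change, so being generated is open as well.
Thus $\FP(\mu,n)$ is an open substack of the stack of sheaves on $X$, and
$f_*$ defines a morphism $\FP(\mu,n)\to\FM_S(r,c,n)$.

\begin{proposition}\label{strat}
The function $\lambda(G)$ on $\FM_S(r,c,n)$ is constructible. Let
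$\FM_S^\lambda$ denote its level sets. The stacks $\FP(\mu,n)$ are of finite
type, for fixed $n$ only finitely many of them are nonempty, and
$$
E(\FP(\mu,n))=\sum_\lambda E(\FM_S^\lambda)\,L_{\lambda\mu}(t).
$$
\end{proposition}

\begin{proof}
Write $\FM_S(r,c,n)=[Y/\GL_m]$, where $Y$ is open in a Quot scheme. Let
$G_y$, $y\in Y$, be the universal family. Then $\FP(\mu,n)=[Y_\mu/\GL_m]$,
where $Y_\mu$ parametrizes a point $y$, a sheaf $F\in\FP(\mu,n)$ and an
isomorphism $G_y\cong f_*F$. These triples have no nontrivial automorphisms.

Let $U\subset Y$ be an irreducible locally closed subvariety. After shrinking
$U$, the sheaves $f^*G_y$ form a flat family over $U$ and the spaces
$$
\Hom(O_i,f^*G_y)=\Hom(O_i,N_{G_y})
$$
have constant dimensions. As $\Pi$ is self-injective, a projective module is
determined by its socle. So $\lambda(G_y)$ has a constant value $\lambda$
on $U$.

Shrinking again, we may assume that the spaces $\Hom(N_\lambda,f^*G_y)$ form
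a vector bundle. Choose an embedding $N_\lambda\to f^*G_y$ at one point and
extend it to a local section of this bundle. On a smaller $U$ this section is
an embedding at every point. Its image lies in $N_{G_y}\cong N_\lambda$, and
therefore equals $N_{G_y}$. Dividing $f^*G_y$ by the tautological subsheaves
of $N_\lambda$ we obtain a flat family over $U\times\FL(\lambda,\mu)$. By
Proposition~\ref{fibre} the induced morphism
$$
U\times\FL(\lambda,\mu)\to U\times_YY_\mu
$$
is bijective on $\C$-points, for every $\mu$. By noetherian induction $Y$ is
a finite disjoint union of such subvarieties $U$. This gives the
constructibility and finiteness assertions. Summing over the pieces and
dividing by $E(\GL_m)$ gives the formula.
\end{proof}

Together with Proposition~\ref{inv} this yields the following.

\begin{corollary}\label{half}
The function $\mu\mapsto E(\FP(\mu,n))$ is $W$-invariant, and
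$$
E(\FM_S(r,c,n))=\sum_{\mu\in P_c}\eps(\mu)\,t^{\kappa(\mu)}\,E(\FP(\mu,n)).
$$
\end{corollary}

\subsection*{Moduli of torsion-free sheaves}

A generated sheaf may have torsion, and a torsion-free sheaf need not be
generated. Nevertheless the two kinds of sheaves have the same invariants.

\begin{proposition}\label{wc}
If $r>0$ then $E(\FP(\mu,n))=E(\FM_X(r,c_\mu,n))$ for all $\mu$ and $n$.
\end{proposition}

\begin{proof}
Write $\FM(\mu,n)=\FM_X(r,c_\mu,n)$. For $\beta=\sum b_i\alpha_i\in Q_+$ and
$m\ge0$ let $\FT(\beta,m)$ be the stack of objects of $\CT$ of class
$(0,\sum b_iC_i,-m)$. Among the sheaves of this class it is cut out by the
open condition $H^0(T)=0$. It is bounded by \cite[Theorem~3.3.7]{HL}, since
all subsheaves of its objects have $\chi\le0$. The stack $\FT(0,0)$ is a
point.

Let $\FB(\mu,n)$ be the set of all sheaves $B$ of class $(r,c_\mu,n)$ such
that $f_*B$ is torsion-free and semistable. We decompose it in two ways.

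By Lemma~\ref{tp}$(ii)$ every $B\in\FB(\mu,n)$ fits into a unique sequence
\begin{equation}\label{first}
0\to F\to B\to T\to0,\qquad F\in\FP(\mu+\beta,n+m),\quad T\in\FT(\beta,m).
\end{equation}
Conversely, every such extension lies in $\FB(\mu,n)$, because $f_*B=f_*F$.

On the other hand, let $T$ be the torsion subsheaf of $B$. Then $f_*T$ is a
torsion subsheaf of $f_*B$, so $T\in\CT$. Hence $f_*B$ is a subsheaf of
finite colength in the torsion-free sheaf $f_*(B/T)$, and the latter is
semistable. So $B$ also fits into a unique sequence
\begin{equation}\label{second}
0\to T\to B\to F\to0,\qquad F\in\FM(\mu+\beta,n+m),\quad T\in\FT(\beta,m).
\end{equation}
Conversely, for every such extension $f_*B$ has finite colength in $f_*F$, so
that $B\in\FB(\mu,n)$.

Next we check finiteness. For semistable $G$ of rank $r$ and first Chern
class $c$, the Le Potier--Simpson estimate \cite[Theorem~3.3.1]{HL} bounds
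$h^0(G)$ and $h^2(G)=h^0(G^\vee\otimes K_S)$ in terms of $r$ and $c$. Thus
$\chi(G)$ is bounded above. By Proposition~\ref{strat}, for fixed $(\mu,n)$
only finitely many of the stacks $\FP(\mu+\beta,n+m)$ are nonempty. Now
(\ref{first}) shows that $\FB(\mu,n)$ is bounded and constructible, and hence
so is its torsion-free locus $\FM(\mu,n)$. If $\FM(\mu+\beta,n+m)$ is
nonempty, then by (\ref{first}) so is $\FP(\mu+\beta+\beta',n+m+m')$ for some
$\beta'\in Q_+$ and $m'\ge0$. So this too happens for only finitely many
$(\beta,m)$.

In (\ref{first}) we have $\Ext^2(T,F)=\Hom(F,T)^*=0$, since $F$ is generated.
In (\ref{second}) we have $\Ext^2(F,T)=\Hom(T,F)^*=0$, since $F$ is
torsion-free. So (\ref{hall}) applies to both decompositions. By (\ref{rr})
the exponent of $t$ is the same in both, namely $rm+(\mu+\beta,\beta)$. Put
$d(\mu,n)=E(\FP(\mu,n))-E(\FM(\mu,n))$. Subtracting the two expressions for
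$E(\FB(\mu,n))$ we get
\begin{equation}\label{rec}
\sum_{\beta\in Q_+,\ m\ge0}t^{rm+(\mu+\beta,\beta)}\,E(\FT(\beta,m))\,
d(\mu+\beta,n+m)=0
\end{equation}
for all $(\mu,n)$. Suppose that $d(\mu,n)\ne0$. Among the finitely many pairs
$(\mu+\beta,n+m)$ at which $d$ does not vanish, choose one with $(\beta,m)$
maximal. For this pair the sum (\ref{rec}) has exactly one nonzero term, a
contradiction.
\end{proof}

\begin{remark}
For framed sheaves on the resolution of $\C^2/\Gamma$ the corresponding
moduli spaces are quiver varieties with different generic stability
parameters, and so are diffeomorphic \cite{Na2}. Proposition~\ref{wc}
replaces this on a projective surface, where the moduli spaces may be
singular.
\end{remark}

\subsection*{Ample polarizations}

\begin{lemma}\label{ample}
Let $(r,c,n)$ be coprime, let $\mu\in P_c$, and let $s>0$ be small enough.
Then all $H_s$-Gieseker semistable sheaves of class $(r,c_\mu,n)$ are stable.
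They are exactly the objects of $\FM_X(r,c_\mu,n)$ if $r>0$, and the objects
of $\FP(\mu,n)$ if $r=0$.
\end{lemma}

\begin{proof}
Let $r>0$ and $F\in\FM_X(r,c_\mu,n)$. By coprimality the $f^*H$-slope of a
nonzero subsheaf of smaller rank is less than that of $F$ by at least
$1/r^2$. The $A$-slopes of subsheaves are bounded above uniformly in $F$,
since the family is bounded. So for small $s$ all these $F$ are slope stable
for $H_s$.

Conversely, suppose that a sheaf of the given class is slope semistable for
$H_s$ but not for $H_0$. It loses semistability at some $s_1\in(0,s]$. Then
$H_{s_1}$ lies on a wall $\xi^\perp$ for the given rank and discriminant,
with $\xi\cdot H_0\ne0$, see \cite[\S4.C]{HL}. These walls are locally finite
in the positive cone \cite[Lemma~4.C.2]{HL}, and $H_0^2>0$. So this is
impossible for small $s$.

Now let $r=0$. Put $d=c\cdot H$ and $a=c_\mu\cdot A$. We may assume $a>0$,
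since otherwise there are no sheaves of class $(0,c_\mu,n)$. Take
$s<1/(na)$. Let $F$ have this class. For a subsheaf $F'$ write $n'=\chi(F')$,
$d'=c_1(F')\cdot f^*H$ and $a'=c_1(F')\cdot A$, so that $0\le d'\le d$ and
$0\le a'\le a$. Consider the condition
\begin{equation}\label{star}
n'd<nd'\quad\text{or}\quad n'=d'=0,\qquad\text{for all }0\ne F'\subsetneq F.
\end{equation}

Suppose that $F$ is $H_s$-semistable, so that $n'(d+sa)\le n(d'+sa')$. Then
$n'd<nd'+1$, hence $n'd\le nd'$. By coprimality, equality forces
$(d',n')=(0,0)$ or $(d',n')=(d,n)$. In the second case semistability gives
$a'=a$, so $F/F'$ has finite length and $\chi=0$, and $F'=F$. Thus
(\ref{star}) holds. Conversely, (\ref{star}) implies that $F$ is pure and
$H_s$-stable. The required inequality is clear for $n'\le0$. For $n'>0$ we
have $n'<n$ and $n'(d+sa)\le nd'-1+sna<nd'$.

It remains to show that (\ref{star}) is equivalent to $F\in\FP(\mu,n)$.
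Assume (\ref{star}). The subsheaf given by Lemma~\ref{tp}$(ii)$ has $d'=d$
and $n'\ge n$, so it equals $F$. Thus $F$ is generated. For a subsheaf
$G'\subset f_*F$ let $F'$ be the image of $f^*G'\to F$. Then $G'$ has finite
colength in $f_*F'$, so it has degree $d'$ and $\chi(G')\le n'\le nd'/d$.
Hence $f_*F$ is pure and semistable.

Conversely, let $F\in\FP(\mu,n)$ and $0\ne F'\subsetneq F$. Since $F$ is
generated, $f_*F'\ne f_*F$. Also $n'\le\chi(f_*F')$. If $f_*F'\ne0$, the
stability of $f_*F$ gives $n'd<nd'$. If $f_*F'=0$, then $d'=0$ and $n'\le0$.
In both cases (\ref{star}) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part $(i)$ follows from Corollary~\ref{half} and Proposition~\ref{wc}. For a
coprime class, Lemma~\ref{ample} and, if $r>0$, Proposition~\ref{wc} give
$$
E(M_X(r,c_\mu,n))=(t-1)E(\FP(\mu,n)).
$$
Multiplying the formula of Corollary~\ref{half} by $t-1$ we obtain the first
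formula of $(ii)$. The same Corollary shows that $e(M_X(r,c_\mu,n))$ is a
$W$-invariant function of $\mu$. So the second formula follows from the first
by setting $x=y=1$ and using Lemma~\ref{eps}$(ii)$. The sums are finite by
Proposition~\ref{strat}.
\end{proof}

\begin{remark}
Let $S$ have a single node, with exceptional curve $C$. Denote by
$E_m=E_{-m}$ the polynomial $E(M_X(r,D,n))$, where $D$ is the lift of $c$
with $D\cdot C=m$. Here $\kappa=m(m-1)/6$, and $\eps=1,1,0,-1,-1,0$ for
$m\equiv0,\dots,5\pmod6$. The Theorem reads
$$
E(M_S(r,c,n))=
\begin{cases}
E_0-tE_2-t^2E_4+(t^5+t^7)E_6-\dots&\text{if $c$ is Cartier,}\\
E_1-(t+t^2)E_3+t^5E_5+t^7E_7-\dots&\text{otherwise.}
\end{cases}
$$
The exponents are the pentagonal numbers. The varieties $\FL(\lambda,\mu)$
are Grassmannians in this case, and Proposition~\ref{inv} is Schur's finite
form of Euler's pentagonal number theorem.
\end{remark}

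\section{Applications to S-duality}

\subsection*{Theta functions}

For $r>0$ a sheaf of class $(r,D,n)$ on $X$ has instanton number
$$
\Delta(r,D,n)=c_2-\frac{r-1}{2r}D^2
=\frac{D^2}{2r}-\frac{D\cdot K_X}{2}+r\chi(\CO_X)-n.
$$
For a class $(r,c,n)$ on $S$ we define $\Delta(r,c,n)$ by the last
expression, with $D$ replaced by the rational lift of $c$ orthogonal to all
the $C_i$. We denote the square of this lift by $c^2$. Then
\begin{equation}\label{shift}
c_\mu^2=c^2-(\mu,\mu),\qquad
\Delta(r,c,n)=\Delta(r,c_\mu,n)+\frac{(\mu,\mu)}{2r}.
\end{equation}
Let $\gcd(r,c\cdot H)=1$ and write $q^a=e^{2\pi ia\tau}$. The Vafa--Witten
series are
\begin{align*}
Z_S(r,c;\tau)&=\sum_ne(M_S(r,c,n))\,q^{\Delta(r,c,n)-re(X)/24},\\
Z_X(r,c_\mu;\tau)&=\sum_ne(M_X(r,c_\mu,n))\,q^{\Delta(r,c_\mu,n)-re(X)/24}.
\end{align*}
As in \cite{To}, both are normalized by the Euler characteristic of $X$.
Tensoring with $\CO_X(C_i)$ preserves $\Delta$ and $f^*H$-semistability, and
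replaces $\mu$ by $\mu-r\alpha_i$. So $Z_X(r,c_\mu;\tau)$ depends only on the
coset $\gamma=\mu+rQ$, and we denote it by $Z_X(r,c_\gamma;\tau)$.

For a coset $\gamma\subset P$ of a sublattice of finite index put
$$
\Theta_\gamma(\tau)=\sum_{\mu\in\gamma}\zeta(\mu)\,q^{(\mu,\mu)/2}.
$$
Since $\zeta$ has finite order, this is a linear combination of theta series
of cosets of a positive definite lattice of rank $|I|$. Hence it is a
holomorphic modular form of weight $|I|/2$ for a congruence subgroup, with
the usual multiplier when $|I|$ is odd. The same holds for
$\Theta_\gamma(\tau/r)$.

\begin{theorem}\label{theta}
For every $r>0$ and every $c$ with $\gcd(r,c\cdot H)=1$ we have
$$
Z_S(r,c;\tau)=\sum_{\gamma\in P_c/rQ}\Theta_\gamma(\tau/r)\,
Z_X(r,c_\gamma;\tau).
$$
In particular, if the series $Z_X(r,c_\gamma;\tau)$ are meromorphic modular
forms of weight $-e(X)/2$ for a congruence subgroup, then $Z_S(r,c;\tau)$ is
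a meromorphic modular form of weight $-e(S)/2$ for a congruence subgroup.
\end{theorem}

\begin{proof}
By Theorem~\ref{main}$(ii)$ and (\ref{shift}) we have
$$
Z_S(r,c;\tau)=\sum_{\mu\in P_c}\zeta(\mu)\,q^{(\mu,\mu)/2r}\,
Z_X(r,c_\mu;\tau).
$$
Now group the terms by cosets of $rQ$. The last assertion follows from the
equality $e(S)=e(X)-|I|$.
\end{proof}

\begin{remark}
Let $r=1$, $c=0$ and $b_1(X)=0$. Then the moduli spaces are Hilbert schemes
of points, and $Z_X=\eta^{-e(X)}$ by G\"ottsche's formula \cite{Go}, where
$\eta$ is the Dedekind function. The Theorem gives
$Z_S=\Theta_Q\,\eta^{-e(X)}$, which is the formula of \cite{To,GNS,Na3}.
\end{remark}

\subsection*{Singular K3 surfaces}

Assume now that $X$ is a K3 surface. Let $X^{[m]}$ be its Hilbert scheme of
$m$ points, which we take to be empty for $m<0$. The polynomials
$E(X^{[m]})$ are computed in \cite{GS}, and
$\sum_me(X^{[m]})q^{m-1}=\eta(\tau)^{-24}$ by \cite{Go}. A sheaf of class
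$(r,D,n)$ on $X$ has Mukai vector $v=(r,D,n-r)$, with $v^2=D^2-2r(n-r)$.

\begin{theorem}[Yoshioka \cite{Yo1,Yo2}]\label{yo}
Let $v$ be primitive. Assume that $r>0$, or that $r=0$, $D$ is effective and
nonzero, and $n\ne0$. For a polarization which is generic with respect to
$v$, the moduli space of semistable sheaves with Mukai vector $v$ is empty if
$v^2<-2$. Otherwise it is a smooth projective variety deformation equivalent
to $X^{[v^2/2+1]}$.
\end{theorem}

\begin{theorem}\label{k3}
Let $S$ be a projective surface with Du Val singularities whose minimal
resolution $X$ is a K3 surface.

\noindent$(i)$ Let $(r,c,n)$ be a coprime class and put
$N=c^2/2-r(n-r)+1$. Then
$$
E(M_S(r,c,n))=\sum_{\mu\in P_c}\eps(\mu)\,t^{\kappa(\mu)}\,
E\big(X^{[N-(\mu,\mu)/2]}\big),
$$
and $e(M_S(r,c,n))$ is the coefficient of $q^{N-1}$ in
$\Theta_{P_c}(\tau)/\eta(\tau)^{24}$. In particular, these invariants depend
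only on the types of the singularities, the number $N$ and the coset $P_c$.

\noindent$(ii)$ For every $r>0$ and every $c$ with $\gcd(r,c\cdot H)=1$ we
have
$$
Z_S(r,c;\tau)=\frac1r\sum_{j=0}^{r-1}e^{-\pi ijc^2/r}\,
\frac{\Theta_{P_c}}{\eta^{24}}\left(\frac{\tau+j}{r}\right).
$$
This is a weakly holomorphic modular form of weight $-e(S)/2$ for a
congruence subgroup.
\end{theorem}

\begin{proof}
$(i)$ Let $v$ be the Mukai vector of the class $(r,c_\mu,n)$. An integer
dividing $v$ divides $r$, $n$ and $c_\mu\cdot f^*H=c\cdot H$, so $v$ is
primitive. By (\ref{shift}) we have $v^2/2+1=N-(\mu,\mu)/2$. If $v^2<-2$,
there are no stable sheaves with this Mukai vector. If $r=0$ and $v^2\ge-2$,
then $c_\mu$ is effective by Riemann--Roch, because $c_\mu\cdot f^*H>0$.
Only finitely many walls for $v$ meet a small neighbourhood of $f^*H$, so for
a general $A$ and small $s$ the polarization $H_s$ is generic. By
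Theorem~\ref{yo},
$$
E(M_X(r,c_\mu,n))=E\big(X^{[N-(\mu,\mu)/2]}\big).
$$
Both assertions now follow from Theorem~\ref{main}$(ii)$.

$(ii)$ We have $\Delta(r,c,n)-re(X)/24=(N-1)/r$. As $n$ runs through $\Z$,
the number $N-1$ runs through $c^2/2+r\Z$. The lattice $\NS(X)$ is even, so
by (\ref{shift}) all exponents of $\Theta_{P_c}/\eta^{24}$ lie in
$c^2/2+\Z$. The average over $j$ retains exactly the exponents in
$c^2/2+r\Z$ and divides them by $r$. Thus the formula follows from $(i)$.
Each of its summands is weakly holomorphic of weight $|I|/2-12=-e(S)/2$ for a
congruence subgroup.
\end{proof}

\begin{remark}
Let $S$ have one node. If $c$ is Cartier, then
$\Theta_{P_c}=1-q-q^4+2q^9-\dots$, and in every rank the Euler
characteristics for $N=0,1,2,\dots$ are
$$
1,\ 23,\ 300,\ 2876,\ 22449,\ \dots
$$
If $c$ is not Cartier, then $\Theta_{P_c}=q^{1/4}(1-2q^2+q^6+\dots)$, and the
Euler characteristics for $N=\frac14,\frac54,\frac94,\dots$ are
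$$
1,\ 24,\ 322,\ 3152,\ 25002,\ \dots
$$
\end{remark}

\begin{remark}
If all curves in the class $c$ are integral, then $M_S(0,c,1)$ is their
relative compactified Jacobian. The case $r=0$ of Theorem~\ref{k3}$(i)$ is
therefore a Yau--Zaslow formula for singular K3 surfaces. It includes linear
systems all of whose members pass through the singular points.
\end{remark}

\end{document}
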